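# Factorization of Representations of Quantum Affine Algebras at Arbitrary Roots of Unity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $U$ be the divided power form of the quantum group of an affine Lie algebra, specialised at a root of unity in an algebraically closed field. We prove that every finite-dimensional irreducible weight representation of $U$ is the tensor product of a representation that stays irreducible under the Frobenius kernel and a Frobenius pull-back. The affine type, the order of the root of unity and the characteristic are all arbitrary. We also extend the factorization to the irreducible objects, usually infinite-dimensional, of the category $\mathcal O$ of the Borel subalgebra. Along the way we construct the quantum Frobenius homomorphism with no restriction on the Cartan datum or on the order.

## 0. Introduction

Let $U$ be Lusztig's divided power form of the quantum group of an affine Lie algebra $\hat{\mathfrak g}$, specialised at a root of unity $\epsilon$ in an algebraically closed field $k$. Chari and Pressley [7] studied the case where $k=\mathbb C$, $\hat{\mathfrak g}$ is untwisted, and $\epsilon$ has odd order, prime to $3$ in type $G_2$. They showed that the finite-dimensional irreducible representations $V(\mathbf P)$ are labelled by tuples $\mathbf P$ of polynomials, and that
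$$V(\mathbf P)\cong V(\mathbf P^0)\otimes V(\mathbf P^1),$$
where the first factor is irreducible under the Frobenius kernel and the second is a Frobenius pull-back. This is the affine counterpart of theorems of Steinberg [22] and Lusztig [16].

The classification now follows in all affine types from the cell structure found by Beck and Nakajima [4] (see also [20]). Less is known about the factorization. Frenkel and Mukhin [10] proved it for untwisted algebras over $\mathbb C$ when the order of $\epsilon^2$ is prime to the lacing number. They left aside the twisted algebras, and also the remaining orders, at which the target of the Frobenius homomorphism is twisted. For $\epsilon=1$ in positive characteristic there is a tensor product theorem of Jakelić and Moura [12], and Bianchi and Moura [5] reduced the twisted case to the untwisted one under a restriction on the characteristic. Yang and Zhao [24] gave a geometric variant in simply-laced types in characteristic zero. For quantum groups of finite type at arbitrary roots of unity, see Negron [21].

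In this paper we remove all of these hypotheses (Theorems 5.1–5.3). We allow any affine type, including $A_{2N}^{(2)}$, any characteristic, and any $\ell\ge1$ such that $\epsilon^2$ is a root in $k$ of the $\ell$th cyclotomic polynomial. One may always take $\ell$ to be the order of $\epsilon^2$, and in characteristic $p$ one may multiply it by any power of $p$. Thus a single statement covers the quantum Frobenius homomorphism, the classical one and its iterates, and the special isogenies in characteristics $2$ and $3$.

Two of the objects in this statement need attention when $\ell$ is small. Lusztig [17] constructed the Frobenius homomorphism under restrictions that he expected to be unnecessary, and McGerty [18] removed them when $\ell$ is prime to the symmetrizing integers. We give a construction that always works (Theorem 2.1). Also, the Frobenius kernel need not be generated by Chevalley generators (see Lentner [15]), so we take their closure under the adjoint action. In the situation of [7], our result says that $V(\mathbf P^0)$ is irreducible under the positive Chevalley generators alone.

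The proof in [7] rests on an explicit description of the irreducible representations for $\widehat{sl}_2$. Ours uses Clifford theory, in the spirit of the proof of Steinberg's theorem by Cline, Parshall and Scott [8]. An irreducible representation is isotypic under the Frobenius kernel, so it is a tensor product of two vector spaces. We do not need to know that these spaces are representations: they carry enough operators to have Drinfeld polynomials, and this suffices (Lemma 4.4).

In Section 6 we drop finite-dimensionality. For generic $q$, the category $\mathcal O$ of the Borel subalgebra was introduced by Hernandez and Jimbo [11] (see [23] for twisted types). We show that, at a root of unity, each of its irreducible objects is the tensor product of a *finite-dimensional* representation $V(\mathbf P^0)$ and a Frobenius pull-back (Theorem 6.1).

We do not compute the characters of the $V(\mathbf P^0)$. For untwisted simply-laced algebras over $\mathbb C$ they were found by Nakajima [19].

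## 1. Preliminaries

Let $(a_{ij})_{i,j\in\hat I}$ be the Cartan matrix of $\hat{\mathfrak g}$, where $\hat I=\{0,\dots,N\}$, and put $I=\hat I\setminus\{0\}$. We number the nodes as in [13], except that the order is reversed in type $A_{2N}^{(2)}$. Then $\alpha_0$ has coefficient $1$ in the null root $\delta$. Fix positive integers $d_i$, not necessarily coprime, such that $(\alpha_i,\alpha_j)=d_ia_{ij}$ is symmetric. Let $\hat Q$ be the root lattice and $W$ the affine Weyl group.

For $\mu=(\mu_i)\in\mathbb Z^{\hat I}$ put $(\alpha_i,\mu)=d_i\mu_i$, and let $X=\{\mu\mid(\delta,\mu)=0\}$. The map $\hat Q\to X$, $\alpha_j\mapsto(a_{ij})_i$, has kernel $\mathbb Z\delta$, and we use the same letter for an element and its image. We speak of *degrees* for $\hat Q$-gradings and of *weights* for $X$-gradings. Let $Q^+=\sum_{i\in I}\mathbb N\alpha_i\subset X$. The *height* is the linear function on $X\otimes\mathbb Q$ with value $1$ on each $\alpha_i$, $i\in I$.

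For $i\in I$ put $c_i=1$, except that $c_N=2$ in type $A_{2N}^{(2)}$. Then $X$ has a basis $(\varpi_i)_{i\in I}$ with $(\varpi_i)_j=c_i\delta_{ij}$ for $j\in I$. Let $b_i$ be the least positive integer such that $b_i\delta-\alpha_i$ is a root, and put
$$\gamma_i=b_i\delta-c_i\alpha_i .$$
This is a real root. Every positive root whose weight is a non-zero multiple of $\alpha_i$ is a non-negative combination of $\alpha_i$ and $\gamma_i$.

We follow the conventions of [17]. Put $q_i=q^{d_i}$. Let $U_{\mathbb Z}$ be the Hopf algebra over $\mathbb Z[q,q^{-1}]$ generated by the divided powers $E_i^{(n)},F_i^{(n)}$ and the $K_i^{\pm1}$ (written $\tilde K_i^{\pm1}$ in [17]). Its subalgebra $U^+_{\mathbb Z}$, generated by the $E_i^{(n)}$, is a free module. For $\epsilon\in k^\times$, let $U$ and $U^+$ be the specialisations at $q=\epsilon$, and put $\epsilon_i=\epsilon^{d_i}$.

A *representation* of $U$ means a finite-dimensional type I module with weights in $X$. By [17, 31.1.3], this is an $X$-graded space $V$ with two actions of $U^+$, given by operators $E_i^{(n)}$ and $F_i^{(n)}$ of weights $\pm n\alpha_i$, subject to the following relations. The operators $E_i^{(a)}$ and $F_j^{(b)}$ commute for $i\ne j$; for $x\in V_\mu$,
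$$E_i^{(a)}F_i^{(b)}x=\sum_{t\ge0}{a-b+\mu_i\brack t}_{\epsilon_i}F_i^{(b-t)}E_i^{(a-t)}x;\tag{1}$$
and (1) also holds with $E,F,\mu_i$ replaced by $F,E,-\mu_i$.

Write $E_{\alpha_i}=E_i$. For $\beta=\alpha_i$ and $x$ of weight $\mu$, the action on a tensor product is
$$E_\beta^{(n)}(x\otimes y)=\sum_{r+s=n}\epsilon^{\,rs(\beta,\beta)/2+s(\beta,\mu)}\,E_\beta^{(r)}x\otimes E_\beta^{(s)}y.\tag{2}$$

Let $T_i$ be Lusztig's operator $T'_{i,-1}$. These operators act on every representation, satisfy the braid relations, and map $V_\mu$ onto $V_{s_i\mu}$ [17, 41.2]. Conjugation by $T_i$ agrees with the algebra automorphism of the same name. If $w\alpha_j>0$, then $T_w(E_j^{(n)})\in U^+_{\mathbb Z}$ [17, 41.1.3]. On a tensor product, by specialising [17, 5.3.4],
$$T_i^{-1}=(T_i^{-1}\otimes T_i^{-1})\sum_{n\ge0}\epsilon_i^{n(n-1)/2}\prod_{a=1}^n(\epsilon_i^a-\epsilon_i^{-a})\;F_i^{(n)}\otimes E_i^{(n)}.\tag{3}$$

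The following lemma is familiar for generic $q$ (compare [6], [11]).

**Lemma 1.1.** *A graded $U^+$-stable subspace of a representation $V$ is a subrepresentation.*

*Proof.* Fix $i\in\hat I$ and a translation $t\in W$ with $t\alpha_i=\alpha_i-m\delta$, $m>0$. Let $r\ge1$. Lengths add on powers of a translation, and $t^r\alpha_i<0$, so $T_t^r=T_wT_i$ for some $w$ with $w\alpha_i>0$. On each weight space, $T_t^rF_i^{(n)}T_t^{-r}$ is therefore a multiple of $T_w(E_i^{(n)})\in U^+$. Hence it preserves the subspace. By the Cayley–Hamilton theorem, applied to conjugation by $T_t$ on $\operatorname{End}V$, the operator $F_i^{(n)}$ is a linear combination of these operators. ∎

We need two further results from the literature. The first collects facts about the integral PBW basis of Beck and Nakajima [4, Section 3], transformed by the anti-automorphism of $U^+_{\mathbb Z}$ that fixes the $E_i$. The rank one identities behind (c) come from [7, Lemma 5.1], [3] and [1]. For the relations in (d), see also [2] and [9].

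**Theorem 1.2.** *There are commuting elements $P_{i,r}\in U^+_{\mathbb Z}$ of degree $rb_i\delta$ $(i\in I,\ r\ge0)$, with $P_{i,0}=1$, and root vectors $E_{\gamma_i}$ with the following properties.*

(a) *$U^+_{\mathbb Z}$ is spanned by products $x^-x^0x^+$, where $x^0$ is a monomial in the $P_{i,r}$, and $x^\pm\in U^+_{\mathbb Z}$ is either $1$ or has weight in $\pm Q^+\setminus\{0\}$.*

(b) *$E_{\gamma_i}^{(r)}=T_w(E_j^{(r)})$ for some $w\in W$ and $j\in\hat I$ such that $w\alpha_j=\gamma_i$, and such that every positive root made negative by $w^{-1}$ has weight in $-Q^+$.*

(c) *$P_{i,r}-E_i^{(c_ir)}E_{\gamma_i}^{(r)}$ is a combination of products as in (a) with $x^+\neq1$.*

(d) *There are elements $x_{i,r}$ $(r\ge1)$ and $y_{i,s}$ $(s\ge0)$ of $U^+_{\mathbb Z}$, of weights $-\alpha_i$ and $\alpha_i$, such that $\psi_{i,r+s}=y_{i,s}x_{i,r}-q_i^{-2}x_{i,r}y_{i,s}$ depends only on $i$ and $r+s$. The series $\mathcal P_i(u)=\sum_rP_{i,r}u^r$ satisfies*
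$$\frac{\mathcal P_i(q_i^{c_i}u)}{\mathcal P_i(q_i^{-c_i}u)}=1+(q_i-q_i^{-1})\sum_{r\ge1}\psi_{i,r}u^r .$$

The second result is obtained by specialising the lattice spanned by the global basis of a level zero fundamental representation ([14, Section 5]; see also [4]).

**Theorem 1.3.** *For each $i\in I$, there is a representation of $U$ whose weights lie in $\varpi_i-Q^+$ and in which $\varpi_i$ has multiplicity one.*

## 2. The Frobenius Homomorphism

From now on, except in Section 3, we fix $\ell\ge1$ and assume that
$$\Phi_\ell(\epsilon^2)=0\quad\text{in }k,$$
where $\Phi_\ell$ is the cyclotomic polynomial. Then there is a complex number $\zeta$, with $\zeta^2$ of order $\ell$, and a ring homomorphism $\mathbb Z[\zeta]\to k$ taking $\zeta$ to $\epsilon$. Put
$$\ell_i=\ell/\gcd(\ell,d_i),\qquad \sigma_i=\epsilon_i^{\ell_i}=\pm1,\qquad\eta_i=\epsilon_i^{\ell_i^2}=\pm1 .$$
The following identities hold in $\mathbb Z[\zeta]$ by [17, 34.1.2], and hence in $k$. If $\ell_i$ divides $a\in\mathbb Z$, then
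$${a\brack t}_{\epsilon_i}={a/\ell_i\brack t/\ell_i}_{\eta_i}\ \text{ if }\ell_i\mid t,\qquad {a\brack t}_{\epsilon_i}=0\ \text{ otherwise}.\tag{4}$$
If $0\le b<\ell_i$, then ${b+m\ell_i\brack b}_{\epsilon_i}=\sigma_i^{mb}$, so
$$E_i^{(b+m\ell_i)}=\sigma_i^{mb}E_i^{(b)}E_i^{(m\ell_i)}.\tag{5}$$

Let $U^\sharp$ be the algebra defined like $U$, with the same $\epsilon$, but with Cartan matrix $a^\sharp_{ij}=a_{ij}\ell_j/\ell_i$ and symmetrizing integers $d_i\ell_i^2$. It is again of affine type, and its parameters are the signs $\eta_i$. Denote its generators by $e_i^{(n)},f_i^{(n)}$. We identify its simple roots with the $\ell_i\alpha_i$, its Weyl group with $W$, and its weight lattice with
$$X^\sharp=\{\mu\in X\mid \ell_i\text{ divides }\mu_i\text{ for all }i\in\hat I\}.$$

**Theorem 2.1.** *There is an algebra homomorphism $\mathrm{Fr}:U^+\to U^{\sharp+}$ that takes $E_i^{(n)}$ to $e_i^{(n/\ell_i)}$ if $\ell_i$ divides $n$, and to $0$ otherwise.*

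The proof applies to any symmetrizable Cartan matrix. Its first step is modelled on [16], and its last on the change of signs in [17, 33.2].

*Proof.* The integral forms are free and are generated by divided powers. So it is enough to treat $k=\mathbb C$, $\epsilon=\zeta$, and then to restrict to $\mathbb Z[\zeta]$ and change the base.

Let $\Lambda$ be a dominant weight of $\hat{\mathfrak g}$, of any level, with $\ell_i\mid\Lambda_i$ for all $i$. Let $L$ and $L^\sharp$ be the irreducible quotients of the Verma modules of $U$ and $U^\sharp$ with highest weight $\Lambda$. In this proof we grade them by $\Lambda-\hat Q$. Call $\mu$ *good* if $\Lambda-\mu\in\sum_i\mathbb Z\ell_i\alpha_i$. For good $\mu$, the numbers $n_i=\mu_i/\ell_i$ are integers.

*Step I: $L_\mu=0$ unless $\mu$ is good.* Take a maximal counterexample. Its weight space is spanned by vectors $F_i^{(b)}x$ with $x$ of good weight and $\ell_i\nmid b$. For $a>0$, maximality gives $E_j^{(a)}F_i^{(b)}x=0$ unless $j=i$ and $a\equiv b \pmod{\ell_i}$. In that case apply (1). The vector $E_i^{(a-t)}x$ is zero unless $t\equiv a$, and then the binomial coefficient is zero by (4). So $F_i^{(b)}x$ is killed by all $E_j^{(a)}$ with $a>0$. By irreducibility it is zero, a contradiction.

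*Step II: comparison of $L$ and $L^\sharp$.* By Step I, $E_i^{(n)}$ and $F_i^{(n)}$ vanish on $L$ unless $\ell_i\mid n$. Let $e_i$ and $f_i$ act on $L$ as $E_i^{(\ell_i)}$ and $F_i^{(\ell_i)}$. By (4), $E_i^{(n\ell_i)}$ acts as $e_i^n/[n]_{\eta_i}!$, and likewise for $F_i$. By (1) and (4),
$$[e_i,f_j]=\delta_{ij}[n_i]_{\eta_i}=\delta_{ij}\,\eta_i^{n_i-1}n_i\quad\text{on }L_\mu.\tag{6}$$
Moreover, $L$ is generated under the $f_i$ by its highest vector $v$, and no non-zero vector of lower degree is killed by all the $e_i$.

These properties determine $L$ together with the operators $e_i,f_i$. Indeed, a homogeneous polynomial in the $f_i$ kills $v$ exactly when its left products with all words of opposite degree in the $e_i$ do so, and (6) determines the action of those products on $v$. The module $L^\sharp$ has the same properties. Hence there is an isomorphism $L\cong L^\sharp$ commuting with the $e_i$ and $f_i$.

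Now take a homogeneous relation among the $F_i^{(n)}$, and replace each $F_i^{(n)}$ by $f_i^{(n/\ell_i)}$ or $0$ as in the theorem. We have shown that the resulting element of $U^{\sharp-}$ kills the highest vector of $L^\sharp$ for every $\Lambda$.

*Step III: in any fixed degree, the surjection $U^{\sharp-}\to L^\sharp$ is injective for large $\Lambda$.* Let $\bar L$ be the irreducible module of highest weight $(\Lambda_i/\ell_i)$ for the Kac–Moody algebra with matrix $(a^\sharp_{ij})$ and generators $\bar e_i,\bar f_i$. The signs $\eta_{ij}=\eta_i^{a_{ij}^\sharp}=\zeta^{\ell_i\ell_j(\alpha_i,\alpha_j)}$ are symmetric in $i,j$. On the part of $\bar L$ of degree $\Lambda-\sum\nu_j\ell_j\alpha_j$, put
$$f_i=\Big(\prod_{j<i}\eta_{ij}^{\nu_j}\Big)\bar f_i,\qquad e_i=\eta_i^{n_i-1}\Big(\prod_{j<i}\eta_{ij}^{\nu_j}\Big)\bar e_i .$$
These operators satisfy (6) and the other properties in Step II, so $L^\sharp$ and $\bar L$ have the same character. In a fixed degree and for large $\Lambda$, the space $\bar L$ has the same dimension as the negative part of the enveloping algebra [13, 10.4]. This is also the dimension of $U^{\sharp-}$ in that degree [17, 33.1.3].

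Thus every relation is sent to zero, as required. ∎

If $M$ is a representation of $U^\sharp$, let the $E_i^{(n)}$ and $F_i^{(n)}$ act on it through $\mathrm{Fr}$. By (4), the relations (1) hold, so we obtain a representation $\mathrm{Fr}^*M$ of $U$ with weights in $X^\sharp$. The class of these *pull-backs* is closed under subquotients. By (2) and its analogue for the $F_i$, it is also closed under tensor products.

## 3. Classification

In this section $\epsilon\in k^\times$ is arbitrary. The classification is essentially known ([7], [10], [4], [20]). We derive it in a form that applies to spaces carrying only a few operators.

Say that a finite-dimensional graded space $V$ has *top* $\lambda$ if its weights lie in $\lambda-Q^+$ and $V_\lambda$ is a line $kv$. Fix $i\in I$. Suppose that, for $\beta\in\{\alpha_i,\gamma_i\}$, we are given operators $E_\beta^{(r)}$ of weight $r\beta$ on $V$, with $E_\beta^{(0)}=1$. No relations between them are assumed. Define a polynomial $P_i$, with constant term $1$, by
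$$P_i(u)\,v=\sum_{r\ge0}u^rE_{\alpha_i}^{(c_ir)}E_{\gamma_i}^{(r)}v.\tag{7}$$
If $V$ is a representation, we call the $P_i$ its *Drinfeld polynomials*. In the situation of [7], they agree with the polynomials used there up to rescaling $u$ at each node.

**Lemma 3.1.** *Let $V'$ and $V''$ be spaces as above, with tops $\lambda',\lambda''$ and polynomials $P_i',P_i''$. Suppose that $V'\otimes V''$ carries operators $E_\beta^{(n)}$ which are given by (2) on the weight spaces $\lambda'+\lambda''-m\alpha_i$, $m\ge0$. Then its polynomial is $P_i'P_i''$.*

*Proof.* Write $c=c_i$, $d=d_i$ and $h=(\alpha_i,\lambda')$. By (2),
$$E_{\gamma_i}^{(r)}(v'\otimes v'')=\sum_{a+b=r}\epsilon^{\,c^2dab-cbh}\,E_{\gamma_i}^{(a)}v'\otimes E_{\gamma_i}^{(b)}v''.$$
When $E_{\alpha_i}^{(cr)}$ is applied to the $(a,b)$ term, only $E_{\alpha_i}^{(ca)}\otimes E_{\alpha_i}^{(cb)}$ survives, for reasons of weight. It comes with the exponent $c^2dab+cb(h-2cda)$, and the two exponents cancel. ∎

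**Proposition 3.2.** *Let $V$ and $V'$ be representations with tops $\lambda$ and $\lambda'$, and with Drinfeld polynomials $P_i$ and $P_i'$.*

(a) $\lambda=\sum_{i\in I}\deg(P_i)\varpi_i$.

(b) *The Drinfeld polynomials of $V\otimes V'$ are the $P_iP_i'$.*

*Proof.* Fix $i$, and let $w,j$ be as in 1.2(b).

(a) Write $\lambda=\sum n_i\varpi_i$. The set of weights is $W$-stable, so $n_i\ge0$, and $\lambda-m\alpha_i$ is not a weight for $m>c_in_i$. Hence $\deg P_i\le n_i$.

Suppose that $x\in V_\mu$ is killed by all $F_j^{(t)}$ with $t>0$, and that $\mu_j=-n\le0$. Then $F_j^{(n)}E_j^{(n)}x=x$. Applying this to $T_w^{-1}v$, with $n=n_i$, gives $E_{\gamma_i}^{(n_i)}v\ne0$. This vector has weight $s_i\lambda$, so the same observation at the node $i$ shows that $E_i^{(c_in_i)}$ does not kill it. Thus $\deg P_i=n_i$.

(b) Let $Y=\bigoplus_mV_{\lambda-m\alpha_i}$, and let $\beta$ be a positive root with $w^{-1}\beta<0$. Its weight lies in $-Q^+$. It is not a multiple of $\alpha_i$, because $w^{-1}\alpha_i$ and $w^{-1}\gamma_i$ are both positive. So every operator on $V$ of weight $-n\beta$, $n>0$, kills $Y$.

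Apply (3) successively along a reduced expression for $w$. On $Y\otimes V'$, all terms with $n>0$ vanish by the preceding paragraph, so $T_w^{-1}=T_w^{-1}\otimes T_w^{-1}$ there. Since $Y$ is stable under the $E_{\gamma_i}^{(n)}$, formula (2) holds on $Y\otimes V'$ for $\beta=\gamma_i$. Now use 3.1. ∎

**Theorem 3.3.** *Every irreducible representation of $U$ has a top. Taking Drinfeld polynomials gives a bijection from the isomorphism classes of irreducible representations to the tuples $\mathbf P=(P_i)_{i\in I}$ in $1+uk[u]$.*

We write $V(\mathbf P)$ for the representation corresponding to $\mathbf P$.

*Proof.* In any representation, let $v$ be a common eigenvector of the $P_{i,r}$ whose weight $\lambda$ has maximal height. By 1.1 and 1.2(a), $U^+v$ is a subrepresentation with top $\lambda$. By 1.2(c), the eigenvalues are the coefficients of its Drinfeld polynomials. This proves the first statement.

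Suppose that irreducible representations $V,V'$ have the same polynomials. They have the same top by 3.2(a), and the preceding paragraph applies to $(v,v')\in V\oplus V'$. The subrepresentation generated by this vector is proper and projects onto both summands, so $V\cong V'$.

By 1.3 and 3.2(a), for each $i$ some representation has $P_i$ linear and $P_j=1$ for $j\ne i$. Multiplying $E_0^{(n)}$ by $a^n$ and $F_0^{(n)}$ by $a^{-n}$, where $a\in k^\times$, replaces $P_i(u)$ by $P_i(a^{b_i}u)$. We call this operation *rescaling*. It shows that every linear $P_i$ occurs. By 3.2(b), every tuple $\mathbf P$ occurs for some tensor product, and hence for its composition factor containing the top weight. ∎

## 4. The Basic Lemma

We return to the assumption $\Phi_\ell(\epsilon^2)=0$. The adjoint action is $\operatorname{ad}(h)y=\sum h_{(1)}yS(h_{(2)})$, where $S$ is the antipode. For $y\in U^+$ of weight $\mu$,
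$$\operatorname{ad}(E_i^{(n)})y=\sum_{a+b=n}(-1)^b\epsilon_i^{\,b(n-1+\mu_i)}E_i^{(a)}yE_i^{(b)}.$$

The *Frobenius kernel* $\mathfrak u$ is the smallest unital subalgebra of $U^+$ that contains $E_i^{(n)}$ for $i\in\hat I$, $n<\ell_i$, and is stable under every $\operatorname{ad}(E_j^{(m)})$. It is a graded subalgebra. We use only this positive part of the kernel, which makes the irreducibility statement below stronger.

Say that a graded $U^+$-module is of *Frobenius type* if $E_i^{(n)}$ acts as zero for all $i\in\hat I$ and $0<n<\ell_i$. By (5), $E_i^{(n)}$ then acts as zero whenever $\ell_i\nmid n$. Pull-backs are of Frobenius type.

**Lemma 4.1.** *Let $V$ be a representation and let $M$ be of Frobenius type.*

(a) *Every $y\in\mathfrak u$ acts on $V\otimes M$ as $y\otimes1$.*

(b) *If $M$ is a representation, then $T_j$ acts on $V\otimes M$ as $T_j\otimes T_j$ for all $j\in\hat I$. Hence (2) holds on $V\otimes M$ for $\beta=\gamma_i$ as well.*

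*Proof.* Part (a) holds for the generators by (2), and the property passes to products. If $y$ has it, then $\operatorname{ad}(h)y$ acts as
$$\sum h_{(1)}yS(h_{(4)})\otimes h_{(2)}S(h_{(3)})=\operatorname{ad}(h)y\otimes1 .$$
For (b), consider the terms of (3) with $n>0$. If $n<\ell_j$, then $E_j^{(n)}$ is zero on $M$. If $n\ge\ell_j$, the coefficient is zero. ∎

If $V,V'$ are representations, so is $\operatorname{Hom}(V,V')$, with action $h\cdot a=\sum h_{(2)}aS^{-1}(h_{(1)})$. The evaluation map $V\otimes\operatorname{Hom}(V,V')\to V'$ is a homomorphism. For $x\in V_\mu$ and $\beta$ simple, this says that
$$E_\beta^{(n)}(ax)=\sum_{r+s=n}\epsilon^{\,rs(\beta,\beta)/2+s(\beta,\mu)}\,(E_\beta^{(s)}\cdot a)\,E_\beta^{(r)}x.\tag{8}$$

**Lemma 4.2.** *$\operatorname{Hom}_{\mathfrak u}(V,V')$ is a subrepresentation of $\operatorname{Hom}(V,V')$, and it is of Frobenius type.*

*Proof.* It is a graded subspace. Let $a$ belong to it, let $y\in\mathfrak u$, and let $h$ lie in the Hopf subalgebra generated by $U^+$ and the $K_i^{\pm1}$. We have $hy=\sum(\operatorname{ad}(h_{(1)})y)\,h_{(2)}$. Since $\mathfrak u$ is stable under the adjoint action,
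$$\sum S(h_{(1)})\,a\,h_{(2)}\,y=\sum S(h_{(1)})\,(\operatorname{ad}(h_{(2)})y)\,a\,h_{(3)}=y\sum S(h_{(1)})\,a\,h_{(2)}.$$
Replacing $h$ by $S^{-1}(h)$ shows that $h\cdot a$ commutes with $\mathfrak u$. So we have a subrepresentation, by 1.1. For $0<n<\ell_i$, the map $a$ commutes with $E_i^{(n)}$. Then (8) gives $E_i^{(n)}\cdot a=0$ by induction on $n$. ∎

**Lemma 4.3.** *If $V$ is an irreducible representation, the image $B$ of $\mathfrak u$ in $\operatorname{End}V$ is a simple algebra.*

*Proof.* Fix $i\in\hat I$, and write $E=E_i$, $l=\ell_i$, $\sigma=\sigma_i$. Let $\kappa$ act on $V_\mu$ by $\sigma^{\mu_i}$. Then $\kappa^2=1$, and $\kappa$ normalises $B$ and commutes with the $E^{(n)}$. Put $B_i=B+B\kappa$ and
$$g(s)=\sum_{n\ge0}s^n\sigma^{\,ln(n-1)/2}E^{(nl)}\kappa^n\qquad(s\in k).$$
This operator is unipotent, and its inverse is also polynomial in $s$. We claim that it normalises $B_i$.

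Let $y\in\mathfrak u$ have weight $\mu$, and put $t=\mu_i$. The identity $hy=\sum(\operatorname{ad}(h_{(1)})y)h_{(2)}$ reads
$$E^{(nl)}y=\sum_{a+b=nl}\epsilon_i^{\,b(a+t)}(\operatorname{ad}(E^{(a)})y)\,E^{(b)}.$$
Write $b=b_0+ml$ with $0\le b_0<l$, and use (5). This gives
$$E^{(nl)}y=\sum_{r+m=n}\sigma^{m(rl+t)}y_rE^{(ml)},$$
where
$$y_r=\sum_{0\le b_0<l,\ b_0\le rl}\epsilon_i^{\,b_0(rl-b_0+t)}(\operatorname{ad}(E^{(rl-b_0)})y)\,E^{(b_0)}\in\mathfrak u .$$
Since $\kappa y=\sigma^ty\kappa$, it follows that
$$g(s)\,y=\Big(\sum_{r\ge0}s^r\sigma^{\,lr(r-1)/2+rt}\,y_r\kappa^r\Big)g(s),$$
which proves the claim.

The torus $\operatorname{Hom}(X,k^\times)$ acts on $V$ and normalises $B$, so the radical $J$ of $B$ is graded. The radical of $B_i$ is $JB_i$. Indeed, in characteristic $2$ we have $\kappa=1$. In other characteristics, $JB_i$ is a nilpotent ideal and $B_i/JB_i$ is a quotient of the semisimple algebra $(B/J)\rtimes\mathbb Z/2$.

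Therefore $JV=JB_iV$ is stable under every $g(s)$, hence under every $E^{(nl)}$, and hence under every $E^{(n)}$ by (5). As $i$ was arbitrary, $JV$ is a subrepresentation by 1.1. It is proper, so $J=0$.

Let $z$ be a central idempotent of $B$. There are only finitely many such idempotents, so the torus fixes $z$. Thus $z$ has weight zero and is central in $B_i$. The polynomial map $s\mapsto g(s)zg(s)^{-1}$ takes values in the finite set of central idempotents of $B_i$, so it is constant. As before, $zV$ is a subrepresentation, and so $z$ is $0$ or $1$. ∎

For $i\in I$, put
$$m_i=\ell/\gcd(\ell,c_id_i).$$
Thus $\ell_i$ divides $c_ir$ if and only if $m_i$ divides $r$. Call $\mathbf P$ *periodic* if $P_i\in k[u^{m_i}]$ for all $i$. Call it *restricted* if no $P_i$ is divisible by $1-au^{m_i}$ with $a\in k^\times$; equivalently, if no $P_i$ has a non-constant factor in $k[u^{m_i}]$.

**Lemma 4.4.** *If $\mathbf P$ is restricted, then $\mathfrak u$ maps onto $\operatorname{End}V(\mathbf P)$.*

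*Proof.* Let $V=V(\mathbf P)$, with top $\lambda$. By 4.3 we can write $V=V'\otimes V''$, with
$$B=\operatorname{End}V',\qquad C:=\operatorname{End}_{\mathfrak u}V=\operatorname{End}V''.$$
We must show that $\dim V''=1$. By 4.2, $C$ is a representation of Frobenius type. Applying 4.1(b) to $V\otimes C$ and evaluating, we obtain two facts: formula (8) holds for $a\in C$ and $\beta=\gamma_i$, and each $T_j$ normalises $C$.

*Step I: gradings.* The torus acts on $B$ and $C$ by automorphisms, and every projective representation of a torus lifts. So the gradings of $B$ and $C$ come from gradings of $V'$ and $V''$. The resulting grading of $V'\otimes V''$ induces the given grading of $\operatorname{End}V=B\otimes C$. After a shift, it is therefore the grading of $V$. It follows that $V'$ and $V''$ have tops $\lambda'$ and $\lambda''$ with $\lambda'+\lambda''=\lambda$.

*Step II: operators on the factors.* Fix $i\in I$ and $\beta\in\{\alpha_i,\gamma_i\}$. Choose non-zero weight vectors $z\in V''$ and $\phi\in(V'')^*$ for which $(\beta,\operatorname{wt}z)$ and $(\beta,\operatorname{wt}\phi)$ are maximal. The weight of $a=\phi(\cdot)z$ maximises $(\beta,\cdot)$ among the weights of $C$. As $(\beta,\beta)>0$, we get $E_\beta^{(s)}\cdot a=0$ for $s>0$. By (8), $a$ commutes with every $E_\beta^{(n)}$, so its image $V'\otimes z$ is stable under them.

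Choose a homogeneous functional $z^*$ with $z^*(z)=1$, and put $a_y=z^*(\cdot)y\in C$ for $y\in V''$. Define operators on $V'$ and $V''$ by
$$(E_\beta^{(r)}x)\otimes z=E_\beta^{(r)}(x\otimes z),\qquad E_\beta^{(s)}y=\epsilon^{\,s(\beta,\operatorname{wt}z)}(E_\beta^{(s)}\cdot a_y)\,z .$$
They have weights $r\beta$ and $s\beta$, and they are the identity for $r=s=0$. Applying (8) to $x\otimes y=a_y(x\otimes z)$ shows that the action of $E_\beta^{(n)}$ on $V'\otimes V''$ is given by (2).

*Step III: $\lambda''-m\alpha_i$ is not a weight of $V''$ for any $m>0$.* By 3.1 and Step II, $P_i=P_i'P_i''$. Since $C$ is of Frobenius type, $E_{\alpha_i}^{(s)}$ is zero on $V''$ unless $\ell_i\mid s$. So $P_i''\in k[u^{m_i}]$ by (7). As $\mathbf P$ is restricted, $P_i''=1$ and $P_i'=P_i$.

The non-vanishing of the leading coefficient of $P_i'$ shows that $\lambda'-c_i\deg(P_i)\alpha_i$ is a weight of $V'$. If $\lambda''-m\alpha_i$ were a weight of $V''$, then $s_i\lambda-m\alpha_i$ would be a weight of $V$, by 3.2(a). So would its reflection $\lambda+m\alpha_i$, which is impossible.

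*Step IV: conclusion.* Let $\Omega$ be the set of weights of $V''$, and let $\nu\in X\otimes\mathbb Q$ be its barycentre. Fix $i\in I$. Since $T_i$ normalises $C$, it has the form $T'\otimes T''$ by the Skolem–Noether theorem. Since $T_iV_\mu=V_{s_i\mu}$, there is a constant $\tau\in X$ such that $T''$ takes weight $\mu$ to weight $s_i\mu+\tau$.

This affine map permutes $\Omega$, so it fixes $\nu$. It therefore sends $\lambda''$ to $\lambda''-(\lambda''-\nu)_i\,\alpha_i$. By Step III, $(\lambda''-\nu)_i=0$. This holds for all $i\in I$, so $\lambda''=\nu$. Every other element of $\Omega$ has smaller height than $\lambda''$. Hence $\Omega=\{\lambda''\}$ and $\dim V''=1$. ∎

## 5. A Factorization Theorem

Every tuple $\mathbf P$ can be written uniquely as a componentwise product $\mathbf P^0\mathbf P^1$, with $\mathbf P^0$ restricted and $\mathbf P^1$ periodic. Here $P_i^1$ is the largest factor of $P_i$ lying in $1+u^{m_i}k[u^{m_i}]$. In the next three theorems, $\hat{\mathfrak g}$ is any affine Lie algebra, $k$ is any algebraically closed field, and the only assumption is $\Phi_\ell(\epsilon^2)=0$.

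**Theorem 5.1.** *For every $\mathbf P$, there is an isomorphism of representations of $U$*
$$V(\mathbf P)\cong V(\mathbf P^0)\otimes V(\mathbf P^1).$$

The two factors are described as follows.

**Theorem 5.2.** *$V(\mathbf P)$ is irreducible under $\mathfrak u$ if and only if $\mathbf P$ is restricted. Distinct restricted tuples give non-isomorphic $\mathfrak u$-modules.*

**Theorem 5.3.** *$V(\mathbf P)$ is the pull-back of an irreducible representation of $U^\sharp$ if and only if $\mathbf P$ is periodic.*

*Proof of 5.3.* A pull-back has periodic polynomials by (7).

For the converse, fix $i\in I$ and let $\mu=m_i\varpi_i$. Then $\ell$ divides $(\alpha_j,\mu)$ for $j\in I$. It also does so for $j=0$, because $(\delta,\mu)=0$ and $\alpha_0$ has coefficient $1$ in $\delta$. Thus $\mu\in X^\sharp$.

By 3.3 and 3.2(a), applied to $U^\sharp$ with its own numbering of the nodes, $U^\sharp$ has an irreducible representation whose top is $W$-conjugate to $\mu$. Its weights include $\mu$ and lie in the convex hull of $W\mu$. Hence its pull-back has a composition factor with top $\mu$. This factor is a pull-back, so its polynomials are $P_j=1$ for $j\ne i$ and $P_i=1-au^{m_i}$ for some $a\neq0$.

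Rescaling preserves the class of pull-backs, so every $a\in k^\times$ occurs. Any periodic tuple is a product of tuples of this form. The result follows from 3.2(b), since pull-backs are closed under tensor products and subquotients. ∎

For the other two theorems we need one more lemma.

**Lemma 5.4.** *Let $\mathbf P$ be restricted, and let $M$ be a graded $U^+$-module of Frobenius type, of any dimension. Every graded $U^+$-submodule of $V(\mathbf P)\otimes M$ has the form $V(\mathbf P)\otimes M'$, where $M'$ is a graded $U^+$-submodule of $M$.*

*Proof.* By 4.1(a) and 4.4, a submodule is stable under $\operatorname{End}V(\mathbf P)\otimes1$. So it has the form $V(\mathbf P)\otimes M'$ for a graded subspace $M'$. Suppose that $M'$ is stable under $E_i^{(s)}$ for all $s<n$. For $y\in M'$, the left side of (2) and the terms with $s<n$ lie in $V(\mathbf P)\otimes M'$. Hence so does the remaining term, and $E_i^{(n)}y\in M'$. ∎

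*Proof of 5.1.* By 5.3, $V(\mathbf P^1)$ is of Frobenius type. By 5.4 and 1.1, $V(\mathbf P^0)\otimes V(\mathbf P^1)$ is irreducible. Its Drinfeld polynomials are the $P_i$ by 3.2(b), so it is isomorphic to $V(\mathbf P)$. ∎

*Proof of 5.2.* By 5.1 and 4.1(a), the restriction of $V(\mathbf P)$ to $\mathfrak u$ is a sum of $\dim V(\mathbf P^1)$ copies of $V(\mathbf P^0)$, and the latter is irreducible by 4.4. The dimension of $V(\mathbf P^1)$ is $1$ exactly when its top is $0$, that is, when $\mathbf P$ is restricted.

Suppose that $V(\mathbf P)$ and $V(\mathbf P')$ are irreducible and isomorphic under $\mathfrak u$. By 4.2, $\operatorname{Hom}_{\mathfrak u}(V(\mathbf P),V(\mathbf P'))$ is a one-dimensional representation of $U$, and hence is trivial. Evaluation then gives $V(\mathbf P)\cong V(\mathbf P')$ as representations of $U$. ∎

In positive characteristic the factorization can be iterated.

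**Corollary 5.5.** *Let $k$ have characteristic $p>0$, and let $\ell$ be the order of $\epsilon^2$. Put $m_{i,r}=\ell p^r/\gcd(\ell p^r,c_id_i)$ for $r\ge0$, and $m_{i,-1}=1$. Write $\mathbf P=\prod_{r\ge0}\mathbf P^{[r]}$, where $P_i^{[r]}\in k[u^{m_{i,r-1}}]$ has constant term $1$ and no factor $1-au^{m_{i,r}}$ with $a\ne0$. Then*
$$V(\mathbf P)\cong V(\mathbf P^{[0]})\otimes V(\mathbf P^{[1]})\otimes V(\mathbf P^{[2]})\otimes\cdots,$$
*and all but finitely many factors are trivial.*

*Proof.* Modulo $p$, the polynomial $\Phi_{\ell p^r}$ is a power of $\Phi_\ell$. So we may apply 5.1 successively with $\ell,\ell p,\ell p^2,\dots$ in place of $\ell$. ∎

*Remarks.* 1. Suppose that $\ell$ is invertible in $k$, and that $\ell_i>-a_{ij}$ whenever $i\ne j$ and $\ell_j>1$. This includes all the cases in [7]. Then $\mathfrak u$ is generated by the $E_j$ with $\ell_j>1$. Indeed, $\operatorname{ad}(E_i^{(n)})E_j=0$ for $i\neq j$ and $n>-a_{ij}$, while
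$$\operatorname{ad}(E_j^{(n)})E_j=[n+1]_{\epsilon_j}\prod_{s=1}^n(1-\epsilon_j^{2s})\,E_j^{(n+1)}$$
vanishes for $n+1\ge\ell_j$.

2. In general the adjoint closure cannot be omitted. Take type $A_1^{(1)}$ with $d_i=1$, and let $k=\mathbb C$, $\ell=2$ and $P_1=(1-u)^2$, which is restricted. Since $E_0^2=0$, the span of $v$ and $E_0v$ is stable under $E_0$ and $E_1$. It does not contain the weight space of weight $-2\varpi_1$.

3. Outside type $A_{2N}^{(2)}$, we have $m_i=\ell_i$, and the same node $0$ and the same elements $w$ in 1.2(b) serve for $U$ and $U^\sharp$. On a pull-back the operators $T_j$ of the two algebras coincide, because $(-\epsilon_j)^{\ell_j}=-\eta_j$. So (7) gives the precise form of 5.3: if $P_i(u)=R_i(u^{\ell_i})$, then $V(\mathbf P)\cong\mathrm{Fr}^*V^\sharp(\mathbf R)$, where $V^\sharp(\mathbf R)$ is the irreducible representation of $U^\sharp$ with polynomials $R_i$.

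## 6. Representations of the Borel Subalgebra

In this section $\ell$ is the order of $\epsilon^2$. Thus $\ell$ is invertible in $k$, while the root of unity and the characteristic remain arbitrary.

Let $\mathcal O$ be the category of $X$-graded $U^+$-modules whose weight spaces are finite-dimensional and whose weights are bounded above in height. The grading determines the action of the $K_i$, so these are modules over the Borel subalgebra.

**Theorem 6.1.** *Let $\mathbf P$ be a restricted tuple of polynomials, and let $M$ be an irreducible object of $\mathcal O$ on which $U^+$ acts through $\mathrm{Fr}$. Then $V(\mathbf P)\otimes M$ is an irreducible object of $\mathcal O$. Every irreducible object of $\mathcal O$ has this form, and it determines $\mathbf P$ and the isomorphism class of $M$.*

We first extend the highest weight theory to power series. For a tuple of polynomials $\mathbf P$ and $x\in U^+$, let $\phi_{\mathbf P}(x)$ be the coefficient of the top vector $v\in V(\mathbf P)$ in $xv$. By 1.2, for fixed $x$ this is a polynomial function of finitely many coefficients of $\mathbf P$. So $\phi_{\mathbf P}(x)$ is defined for every tuple of series in $1+uk[[u]]$, and it can be computed from any sufficiently long truncation. Put
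$$L(\mathbf P)=U^+/\{x\mid\phi_{\mathbf P}(U^+x)=0\}.$$

If $x$ has weight zero, then $\phi_{\mathbf P}(yx)=\phi_{\mathbf P}(y)\phi_{\mathbf P}(x)$ for all $y$. If $x$ has weight outside $-Q^+$, then $\phi_{\mathbf P}(yx)=0$. Both statements hold for polynomials, and hence for series. It follows that $L(\mathbf P)$ has weights in $-Q^+$, that its zero weight space is spanned by the class of $1$, and that it is irreducible as a graded module.

Conversely, let $L\in\mathcal O$ be irreducible. Choose a common eigenvector $v$ of the $P_{i,r}$ in a weight space of maximal height, and let $P_i(u)$ be the eigenvalue of $\mathcal P_i(u)$. Then $L=U^+v$, and $xv=\phi_{\mathbf P}(x)v$ for $x$ of weight zero, by 1.2(a). Hence $L\cong L(\mathbf P)$ up to a shift of grading. We call $\mathbf P$ the *series of $L$*.

**Lemma 6.2.** *The series of an irreducible object of $\mathcal O$ has the form $\mathbf P^0\mathbf P^1$, where $\mathbf P^0$ is a restricted tuple of polynomials and $P_i^1\in k[[u^{m_i}]]$ for all $i$.*

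*Proof.* Fix $i$. Put $m=m_i$ and $\omega=\epsilon_i^{2c_i}$, so that $\omega$ has order $m$. We begin with the rationality argument of [11]. The vectors $x_{i,r}v$ lie in a single weight space, so there is a non-trivial relation $\sum_ra_rx_{i,r}v=0$. Applying $y_{i,s}$ gives $\sum_ra_r\psi_{i,r+s}v=0$ for all $s\ge0$. By 1.2(d), $P_i(\omega u)/P_i(u)$ is a rational function.

Consequently $P_i(\omega^ju)/P_i(u)$ is rational for every $j$. The average
$$\bar P(u)=\frac1m\sum_{j=0}^{m-1}P_i(\omega^ju)$$
lies in $1+u^mk[[u^m]]$, and $P_i/\bar P=f/g$ for polynomials $f,g$ with constant term $1$. After multiplying $f$ and $g$ by $\prod_{0<j<m}g(\omega^ju)$, we may assume that $g\in k[u^m]$. Write $f=f^0f^1$ as in Section 5, and take $P_i^0=f^0$ and $P_i^1=f^1\bar P/g$. ∎

*Proof of 6.1.* The tensor product clearly lies in $\mathcal O$, and it is irreducible by 5.4.

We next show that series are multiplicative. Let $\mathbf P$ be a tuple of polynomials and $\mathbf R$ a tuple of series. For $x\in U^+$, the coefficient of $v\otimes1$ in $x(v\otimes1)\in V(\mathbf P)\otimes L(\mathbf R)$ is computed from finitely many values of $\phi_{\mathbf R}$. So it is unchanged when $\mathbf R$ is replaced by a long truncation. By 3.2(b), it equals $\phi_{\mathbf{PR}}(x)$.

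Now let $L\in\mathcal O$ be irreducible, with series $\mathbf P^0\mathbf P^1$ as in 6.2. Every truncation of $\mathbf P^1$ is periodic, so by 5.3 the functional $\phi_{\mathbf P^1}$ vanishes on the two-sided ideal $\ker\mathrm{Fr}$. Hence $U^+$ acts on $L(\mathbf P^1)$ through $\mathrm{Fr}$.

By 5.4, $V(\mathbf P^0)\otimes L(\mathbf P^1)$ is irreducible. By multiplicativity, it is isomorphic to $L$ after a shift of the grading of $L(\mathbf P^1)$. In particular, $L(\mathbf P^1)$ has finite-dimensional weight spaces and belongs to $\mathcal O$.

Finally, the restriction of $V(\mathbf P)\otimes M$ to $\mathfrak u$ determines $\mathbf P$, by 4.1(a) and 5.2. The series and the top weight of the tensor product then determine those of $M$, and these determine $M$. ∎
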